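# Homotopy Type of Complements of Holomorphic Families of Subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold or a smooth compact algebraic variety, and let $\{Z_y\}$ be a family of subvarieties indexed by a compact complex manifold $Y$. We give an explicit cdga model for $X-\bigcup_y Z_y$ whenever the alternating homology of the multiple intersections is pure. For algebraic $X$, finite $Y$ and smooth intersections this is a theorem of Zakharov. Index manifolds of positive dimension give models for complements of singular subvarieties, including arbitrary curves, images of stable maps of corank one, and degeneracy loci. In the Kähler case the model holds with coefficients in all semisimple local systems on $X$. Without purity, the same algebra becomes a model after adding higher operations. We show that these cannot be recovered from the algebra, already for four smooth subvarieties.

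## Introduction

### 0.1 Main results

**Definition.** An *arrangement* $(X,Y,\mathcal Z)$ consists of a connected compact complex manifold $X$ of dimension $n$, a compact complex manifold $Y$ of pure dimension $m$, and a closed analytic subset $\mathcal Z\subset X\times Y$. Its members are the fibres $Z_y\subset X$ for $y\in Y$. We put $Z=\bigcup_yZ_y$ and call $U=X-Z$ the *complement*.

If $Y$ is finite, this is an arrangement in the usual sense, and we write $Z_I=\bigcap_{i\in I}Z_i$. If $\mathcal Z$ is the graph of a map $Y\to X$, then $Z$ is the image of that map.

The following theorem extends the models of Morgan [M], Kriz [Kr] and Dupont [Du].

**Theorem 0.1** (Zakharov [Z]). *Suppose that the arrangement is algebraic, $Y$ is finite and all $Z_I$ are smooth. Then the cdga $\bigoplus_I H^*_{Z_I}(X;\mathbb Q)\,\nu_I$ is naturally quasi-isomorphic to $A_{PL}(U)$. Here $\nu_I$ is a Grassmann monomial of degree $-|I|$, the product is the cup product with supports, and the differential enlarges supports.*

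We generalize this in three directions: the ambient space, the index set and the coefficients. Fix a field $\Bbbk\subset\mathbb C$ and one of two settings.

* **(F)** *Manifold* means a compact complex manifold of Fujiki class $\mathcal C$, and $B$ is a point. All smooth compact algebraic varieties are of this class.
* **(K)** *Manifold* means a compact Kähler manifold, $B$ is a fixed connected one, and $X$ is given with a holomorphic map to $B$. The main case is $B=X$.

From now on $X$ and $Y$ are manifolds in this sense. Let $\mathcal L$ be the tensor category of semisimple $\Bbbk$-local systems of finite rank on $B$. By an *algebra* we mean a $\Bbbk$-linear lax symmetric monoidal functor from $\mathcal L$ to complexes. It consists of complexes $A(L)$ with commutative and associative products $A(L)\otimes A(L')\to A(L\otimes L')$. In setting (F) it is simply a cdga. A space $V$ over $B$ has an algebra of cochains $A(V)$, with cohomology $H^*(V;L)$. For $L=\mathbb Q$ it is naturally quasi-isomorphic to $A_{PL}(V)$.

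To describe the model, put
$$\mathcal Z^{[k]}=\{(x,y_1,\dots,y_k)\in X\times Y^k\mid x\in Z_{y_1}\cap\dots\cap Z_{y_k}\},\qquad \mathcal Z^{[0]}=X .$$
Let $\nu_i$ be anticommuting variables of degree $-1$. Define $M=\bigoplus_{k\ge0}M_k$, whose part of degree $q$ is
$$M_k^q(L)=\Big(H^{q+k+2mk}_{\mathcal Z^{[k]}}(X\times Y^k;L)\otimes\nu_1\cdots\nu_k\Big)_{S_k}\cong\Big(H_{2n-q-k}(\mathcal Z^{[k]};L)\otimes \mathrm{sgn}\Big)_{S_k}.$$
To multiply two classes, pull them back to $X\times Y^{k+l}$, take the cup product with supports and concatenate the monomials. The differential is
$$d=\sum_i(\pi_i)_*\otimes\partial/\partial\nu_i ,$$
where $\pi_i\colon\mathcal Z^{[k]}\to\mathcal Z^{[k-1]}$ forgets $y_i$. The Koszul sign rule applies throughout. For finite $Y$, tuples with a repeated index contribute nothing, and $M$ is the algebra of Theorem 0.1.

**Definition.** Let $M^\circ\subset M$ be spanned by the homology classes pushed forward along holomorphic maps from manifolds to the spaces $\mathcal Z^{[k]}$. The arrangement is *pure* if $M^\circ=M$.

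A finite arrangement with smooth intersections is pure. Our main result is the following.

**Theorem 0.2** (On the homotopy type of the complement; Section 4). *For every arrangement, $M$ is an algebra and $M^\circ$ is a subalgebra. Moreover:*

1. *There is an algebra $T$, naturally quasi-isomorphic to $A(U)$, with a natural morphism $T\to M^\circ$.*
2. *If the arrangement is pure, or more generally if $M^\circ\subset M$ is a quasi-isomorphism, then $T\to M^\circ$ is a quasi-isomorphism. Thus there is a natural zig-zag of quasi-isomorphisms*
$$A(U)\simeq M .$$
3. *In all cases there is an algebra grading $M=\bigoplus_{e\ge0}M^{(e)}$ with $M^{(0)}=M^\circ$, and a $C_\infty$-structure on $M$ equivalent to $A(U)$. Its operations differ from $(d,\,\cdot\,,0,0,\dots)$ by terms that strictly raise $e$.*

Naturality refers to pairs $(h,g)$, where $h\colon X'\to X$ is holomorphic over $B$, the map $g\colon Y\to Y'$ is an isomorphism onto a union of components, and $h^{-1}Z_y\subset Z'_{g(y)}$ for all $y$. For finite $Y$ these are the morphisms used in [Z]. So Theorem 0.1, including its functoriality, is the special case of part 2 in setting (F) with $m=0$.

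One would like to drop the hypothesis in part 2, at least when the members are smooth. This is impossible, even if one allows a different formula in the same data.

**Theorem 0.3** (On the necessity of a hypothesis; Appendix A). *There is a smooth projective variety containing two arrangements of four smooth subvarieties with the following properties. Their algebras $\bigoplus_IH^*_{Z_I}(X;\mathbb Q)\nu_I$ are isomorphic by an isomorphism that preserves $I$. Their complements have different Betti numbers.*

The corrections in part 3 therefore carry new information. We do not have a closed formula for them.

Let us relate this to earlier work.

* As a complex, $M$ is a version of the first page of the image computing spectral sequence of Goryunov and Mond [GM], or of Vassiliev's spectral sequence [V]. Banerjee [Ba] constructs a multiplicative spectral sequence of this kind. These results concern cohomology rather than the homotopy type.
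* Zakharov notes in [Z] that purity of the groups $H^*_{Z_I}(X)$ is what his argument needs. His proof uses the functorial splitting of weights due to Cirici and Horel [CH20].
* For the complement of a normal crossing divisor in a projective variety, the model with real semisimple coefficients is due to Pridham [P]. We need it naturally in the pair, for Kähler manifolds and over any $\Bbbk$, so we give a proof. It uses Simpson's twistor structures [S97], as [P] does.
* Cirici and Horel [CH26] have recently obtained $\ell$-adic and tame models for algebraic arrangements of equal codimension. That is a different direction, which we do not pursue.

### 0.2 Applications

In Section 5 we show that $M$ is a finite-dimensional model, for each $L$, in the following cases. In each of them it is built from the homology of manifolds.

* Finite arrangements with smooth intersections in a compact Kähler manifold, with coefficients in all semisimple local systems.
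* The complement of an arbitrary curve, and of the image of a locally stable map of corank at most one.
* Spaces of effective divisors on a curve with no common point of a given multiplicity.
* The locus where a sufficiently transverse map of vector bundles is injective.

### 0.3 Organization of the work

Section 1 contains two algebraic lemmas. In Section 2 we put a natural weight grading on the cochains of open subsets of manifolds. In Section 3 we construct a Koszul algebra which resolves the complement and has first page $M$. Theorem 0.2 is proved in Section 4, the applications in Section 5, and Theorem 0.3 in Appendix A.

### 0.4 Notation, conventions and terminology

1. Complexes are $\mathbb Z$-graded and may be unbounded. All constructions are linear and lax monoidal in $L$, which we often omit.
2. $R\Gamma$ and $Rj_*$ denote the Thom–Whitney–Godement functors of [N]. They are lax symmetric monoidal, natural in the space, and commute with passage to graded pieces. We totalize over the whole simplex category, so that $R\Gamma(\mathrm{pt};\Bbbk)=\Bbbk$. We put $A(V)=R\Gamma(V;-)$. See [N, Theorem 5.5] for the comparison with $A_{PL}$.
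3. Filtrations are increasing and exhaustive, with $F_{-1}=0$. The first page of a filtered complex $C$ is $E(C)=\bigoplus_kE_k(C)$, where $E_k(C)=H^*(\mathrm{gr}_kC)$. It has differential $d_1$ and is filtered by $k$.
4. A *weight grading* is a decomposition $C=\bigoplus_{w\in\mathbb Z}C\langle w\rangle$ into subcomplexes, additive under products.
5. In both settings, manifolds are stable under products, submanifolds, projective bundles and blow-ups along submanifolds [F]. We use Hironaka's resolution of singularities for compact analytic spaces.

## 1 Preliminaries on weights

The first lemma is Deligne's décalage [D], applied one weight at a time. The second descends a weight grading from $\mathbb C$ to $\Bbbk$.

### 1.1 Décalage

**Lemma 1.1.** *Let $C$ be a weight-graded algebra with a multiplicative filtration by weight-graded subcomplexes. Put*
$$T(C)\langle w\rangle^q=\{c\in F_{w-q}C\langle w\rangle^q\mid dc\in F_{w-q-1}C\},\qquad E^\circ(C)\langle w\rangle^q=H^q(\mathrm{gr}_{w-q}C\langle w\rangle).$$
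*Then $T(C)\subset C$ and $E^\circ(C)\subset E(C)$ are subalgebras, and $c\mapsto[c]$ is a filtered morphism $T(C)\to E^\circ(C)$. For the induced filtration,*
$$\mathrm{gr}_kT(C)\langle w\rangle=\tau_{\le w-k}\,\mathrm{gr}_kC\langle w\rangle ,$$
*and on this complex the morphism is the projection to $H^{w-k}$.*

*Proof.* The first assertions follow from the Leibniz rule and the definition of $d_1$. If $q>w-k$, then $T(C)\langle w\rangle^q$ lies in $F_{k-1}$. If $q<w-k$, it contains $F_kC\langle w\rangle^q$. If $q=w-k$, it is the preimage in $F_k$ of the cocycles of $\mathrm{gr}_k$. ∎

### 1.2 Descent

Detecting a splitting by lifting the grading goes back to Sullivan [Su]. The linear form of this idea used below is close to Kaledin's [Ka].

**Lemma 1.2.** *Let $\mathsf A$ be a functor from a small category to algebras over $\Bbbk$, with finite-dimensional cohomology for each $L$. Suppose that $\mathsf A\otimes\mathbb C$ is naturally quasi-isomorphic to a weight-graded functor $\mathsf E$. Suppose also that the resulting grading of $H^*(\mathsf A)\otimes\mathbb C$ splits an increasing filtration defined over $\Bbbk$.*

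*Then there is a weight-graded functor $\mathsf G$ over $\Bbbk$ with a natural quasi-isomorphism $\mathsf G\to\mathsf A$. If a cohomology group of some $\mathsf E(s)$, or of the mapping fibre of some $\mathsf E(s)\to\mathsf E(s')$, has a single weight, then the corresponding group for $\mathsf G$ has that same weight.*

*Proof.* Such functors are algebras over a $\Bbbk$-linear coloured operad. They therefore form a model category in which all objects are fibrant [H, §2]. Choose a cofibrant replacement $\mathsf B\to\mathsf A$, and represent the given equivalence by a quasi-isomorphism $\phi\colon\mathsf B\otimes\mathbb C\to\mathsf E$.

Multiplication by the weight is a derivation $\xi_{\mathsf E}$ of $\mathsf E$. Derivations from a cofibrant algebra preserve quasi-isomorphisms of modules. Hence $\xi_{\mathsf E}\phi$ is naturally homotopic to $\phi\xi'$ for a natural closed derivation $\xi'$ of $\mathsf B\otimes\mathbb C$ of degree zero.

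Choose a $\Bbbk$-linear retraction $r\colon\mathbb C\to\Bbbk$. Then $\xi=(1\otimes r)\circ\xi'|_{\mathsf B}$ is a natural closed derivation of $\mathsf B$. On cohomology it preserves the given filtration and acts on its graded pieces by integers. On any of the groups of a single weight $w$ in the statement, it acts by $w$.

Let $u$ be a variable of degree zero, and put
$$\mathsf G\langle w\rangle=\mathsf B[u,du],\qquad d_{\mathsf G}=d_{\mathsf B}+du\,(\partial_u+w-\xi).$$
The sum of these complexes is a weight-graded algebra. Setting $u=du=0$ gives a morphism $\mathsf G\to\mathsf B$.

Let $H$ be the cohomology of $\mathsf B(s)$ or of a mapping fibre. The operator $\partial_u+w-\xi$ on $H[u]$ is surjective. Its kernel consists of the polynomials $e^{u(\xi-w)}v$, with $v$ in the generalized $w$-eigenspace of $\xi$. So the cohomology of $\mathsf G\langle w\rangle$ maps isomorphically onto that eigenspace. All eigenvalues are integers, and the lemma follows. ∎

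## 2 Natural weights with local coefficients

We first treat normal crossing divisors over $\mathbb C$. We then pass to arbitrary analytic subsets and to $\Bbbk$, and compute the weights on cohomology with supports.

### 2.1 The twistor line

A *log pair* $(P,D)$ is a connected manifold $P$ over $B$ with a simple normal crossing divisor $D$. Put $V=P-D$, and let $j\colon V\to P$ be the inclusion. Morphisms are holomorphic maps over $B$ that send open part to open part.

Filter $\mathsf A(P,D)=R\Gamma(P,Rj_*L)$ by the canonical filtration $\tau$ of $Rj_*L$. This algebra is naturally quasi-isomorphic to $A(V)$, and
$$E_k^q(\mathsf A)=H^{q-k}(P;R^kj_*L)\cong\bigoplus_{|I|=k}H^{q-k}(D_I;L).$$
We give this summand weight $q+k$.

**Theorem 2.1.** *After extending scalars to $\mathbb C$, there are filtered quasi-isomorphisms $\mathsf A\leftarrow\mathsf T\to E(\mathsf A)$, natural in the log pair, which induce the same map on first pages.*

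*Proof.* We write $L$ for its complexification, which is again semisimple.

*Step 1: harmonic bundles.* By Corlette's theorem [C], $L$ has a harmonic metric. Its connection decomposes as $\delta'+\delta''$, where $\delta'=\partial+\bar\theta$ and $\delta''=\bar\partial+\theta$. Here $\partial,\theta$ have type $(1,0)$ and $\bar\partial,\bar\theta$ have type $(0,1)$. The operators $\delta',\delta''$ square to zero and anticommute. They are independent of the metric, and compatible with morphisms and tensor products [S92, §1]. We pull them back to $P$.

There is a graded space $\mathcal H^*(P)$ of $L$-valued forms, killed by $\delta'$ and $\delta''$, which maps isomorphically to the cohomology of $a\delta'+b\delta''$ for every $(a,b)\ne(0,0)$. In setting (K) one takes harmonic forms and uses the Kähler identities [S92, §2]. In setting (F) we have $\theta=0$, and the assertion follows from the $\partial\bar\partial$-lemma [DGMS, §5].

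*Step 2: gluing.* On $P\times\mathbb C_\lambda$, the operator $\bar\partial+\lambda\bar\theta$ makes $L$ a holomorphic bundle. Let $\Omega_0$ be the complex of relative holomorphic forms with values in this bundle and logarithmic poles along $D$, with differential $\lambda\partial+\theta$. Define $\Omega_\infty$ on $P\times\mathbb C_\mu$ in the same way for the conjugate complex structure of $P$. Its holomorphic structure is $\partial+\mu\theta$ and its differential is $\mu\bar\partial+\bar\theta$.

Filter both complexes by the number $W$ of logarithmic poles. Residues identify $\mathrm{gr}^W_k$ with the sum over $|I|=k$ of the corresponding complexes of $(D_I,\emptyset)$, shifted by $[-k]$.

For $\lambda=\mu^{-1}\in\mathbb C^*$, the connection
$$\nabla^\lambda=\partial+\bar\partial+\lambda^{-1}\theta+\lambda\bar\theta$$
is flat. On smooth forms of type $(p,q)$, multiplication by $\lambda^p$ conjugates it to $\lambda\delta'+\delta''$, and multiplication by $\mu^q$ conjugates it to $\delta'+\mu\delta''$.

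Let $\mathbb L$ be the sheaf on $P\times\mathbb C^*$ of sections that are $\nabla^\lambda$-flat and holomorphic in $\lambda$. Over $\mathbb C^*$ we have Deligne's zig-zag [D, 3.1.8]
$$(\Omega_0,W)\leftarrow(\Omega_0,\tau)\to(Rj_*j^*\Omega_0,\tau)\leftarrow(Rj_*j^*\mathbb L,\tau).$$
These are filtered quasi-isomorphisms. Indeed, by the relative Poincaré lemma, $\mathrm{gr}^W_k\Omega_0$ has cohomology only in degree $k$. That cohomology is freely generated along the $D_I$ by $\mathbb L$ and the forms $\bigwedge_{i\in I}dz_i/z_i$, and so is $R^kj_*j^*\mathbb L$.

There is a similar zig-zag for $\Omega_\infty$. Apply $R\Gamma$ and join the two along their common last term:
$$R\Gamma(P\times\mathbb C_\lambda,\Omega_0)\to\cdots\leftarrow R\Gamma(P\times\mathbb C^*,Rj_*j^*\mathbb L)\to\cdots\leftarrow R\Gamma(P\times\mathbb C_\mu,\Omega_\infty).$$
Multiply the rightmost restriction map by $\lambda^{-w}$, and let $C\langle w\rangle$ be the homotopy limit of the resulting diagram. We form it with polynomial path objects $(-)[t,dt]$. Then $C=\bigoplus_wC\langle w\rangle$ is a filtered weight-graded algebra, natural in $(P,D)$. Projecting to the middle term and setting $\lambda=1$ gives a filtered morphism $\mathrm{ev}\colon C\to\mathsf A$.

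*Step 3: slopes.* The degree $q$ direct images of $\mathrm{gr}_k\Omega_0$ and $\mathrm{gr}_k\Omega_\infty$ glue to a sheaf $\mathcal V^q_k$ on $\mathbb P^1$. We claim that
$$\mathcal V_k^q\cong E_k^q(\mathsf A)\otimes\mathcal O(q+k).$$

First let $D=\emptyset$. By Grauert's theorem, the derived direct image of $\Omega_0$ is perfect and commutes with base change. Its fibre at $\lambda$ is the complex of smooth forms with differential $\lambda\delta'+\delta''$. By Step 1, the space $\mathcal H^q(P)$ trivializes the $q$-th direct image. The same holds on the other chart.

For $h=\sum h^{p,q-p}\in\mathcal H^q(P)$, the two trivializations give the $\nabla^\lambda$-closed forms
$$e_0=\sum\lambda^{-p}h^{p,q-p},\qquad e_\infty=\sum\lambda^{q-p}h^{p,q-p}=\lambda^qe_0 .$$
So the bundle is a sum of copies of $\mathcal O(q)$.

For general $D$, apply this to $D_I$ in degree $q-k$. The generators $dz/z$ and $d\bar z/\bar z$ of the two charts correspond to $\lambda^{-1}dz/z$ and $\lambda\,d\bar z/\bar z$. The second is cohomologous to $-\lambda^2$ times the first. So each of the $k$ residues contributes a twist by $\mathcal O(2)$, and the claim follows.

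Both charts and their intersection are Stein. The Mayer–Vietoris sequence therefore gives
$$0\to H^1(\mathbb P^1,\mathcal V_k^{q-1}(-w))\to H^q(\mathrm{gr}_kC\langle w\rangle)\to H^0(\mathbb P^1,\mathcal V_k^{q}(-w))\to0 .$$
For $w=q+k$ the left term vanishes and the right term consists of the sections of a trivial bundle. Thus $\mathrm{ev}$ identifies $E^\circ(C)$ with $E(\mathsf A)$. For $w>q+k$ the right term vanishes. By Lemma 1.1,
$$H^*(\mathrm{gr}_kT(C))\cong E^\circ_k(C)\otimes\Big(\mathbb C\oplus\bigoplus_{a\ge2}H^1(\mathbb P^1,\mathcal O(-a))[-1]\Big).\tag{2.1}$$

*Step 4: splitting.* For $L=\mathbb C$ the construction does not involve the map to $B$, so it applies to a point. The resulting cdga $F_0T(C_{\mathrm{pt}})$ maps naturally to $T(C)$. Its cohomology is the second factor in (2.1), and it acts by cup product. Hence $H^*(\mathrm{gr}_kT(C))$ is a free module over this cohomology, with generators $E_k^\circ(C)$.

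Choose a Sullivan model $\Lambda\to F_0T(C_{\mathrm{pt}})$ with $\Lambda^0=\mathbb C$. Consider the two morphisms
$$\mathsf A\xleftarrow{\ \mathrm{ev}\ }T(C)\longrightarrow E^\circ(C)=E(\mathsf A).$$
For a point, both targets equal $\mathbb C$. So both morphisms restrict on $\Lambda$ to its unique augmentation.

Factor the augmentation as $\Lambda\to\Lambda'\to\mathbb C$, with $\Lambda'$ semifree over $\Lambda$ and quasi-isomorphic to $\mathbb C$. Both morphisms extend to $\mathsf T=T(C)\otimes_\Lambda\Lambda'$.

Cocycles representing a basis of $E_k^\circ(C)$ give a quasi-isomorphism $E^\circ_k(C)\otimes\Lambda\to\mathrm{gr}_kT(C)$. Hence $H^*(\mathrm{gr}_k\mathsf T)=E_k^\circ(C)$, and both morphisms induce the identification of this space with $E_k(\mathsf A)$. ∎

### 2.2 Arbitrary analytic subsets

Now consider pairs $(P,S)$, where $P$ is a manifold over $B$ and $S$ is a closed analytic subset. Morphisms are defined as for log pairs.

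**Corollary 2.2.** *There is a natural weight-graded algebra $\mathsf G(P-S)$ over $\Bbbk$, with a natural quasi-isomorphism $\mathsf G(P-S)\to A(P-S)$. It sends disjoint unions to products. The group $H^q(P;L)$ has weight $q$, and so does $H^q_S(P;L)$ if $S$ is a smooth divisor.*

Here $H^*_S(P;L)$ is graded as the cohomology of the mapping fibre of $\mathsf G(P)\to\mathsf G(P-S)$.

*Proof.* On log pairs, apply Lemma 1.2 to $A(P-D)$ and $\mathsf E=E(\mathsf A)\otimes\mathbb C$. By Theorem 2.1, the grading on cohomology splits a shift of the filtration induced by $\tau$, which is defined over $\Bbbk$. For $D=\emptyset$ we have $\mathsf E=H^*(P)$, with weight equal to degree. For smooth $D$, the $q$-th cohomology of the mapping fibre is $E_1^{q-1}(\mathsf A)$, which has weight $q$.

For connected $P$ and $S\neq P$, take the colimit of $\mathsf G$ over all log pairs that map to $P$ and have open part mapping isomorphically to $P-S$. By resolving closures of graphs, one sees that this system is directed and that every morphism of pairs lifts to a sufficiently high resolution. The lift is unique by density. So the colimit is functorial, and its transition maps are quasi-isomorphisms.

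In general, take the product over the components of $P$ not contained in $S$. ∎

**Lemma 2.3.** *For every pair $(P,S)$, the group $H^q_S(P;L)\cong H_{2\dim P-q}(S;L)$ has weights at least $q$. Its part of weight $q$ is spanned by the classes pushed forward from manifolds mapping to $S$.*

*Proof.* We may assume that $P$ is connected and $S\ne P$. Pull-backs, cup products with classes on $P$, and Mayer–Vietoris maps preserve weights, since they come from the functor $\mathsf G$. If $\pi\colon\tilde P\to P$ is a modification, then $\pi^*\colon H^q_S(P)\to H^q_{\pi^{-1}S}(\tilde P)$ has the left inverse $\pi_*$.

If $S$ is a submanifold, we blow it up and conclude from Corollary 2.2 that $H^q_S(P)$ has weight $q$.

Next let $g\colon N\to S$ be a holomorphic map from a connected manifold of dimension $s$. Regard $N$ as a submanifold of $P\times N$ by its graph. Then $g_*$ is the composite
$$H^{q+2s}_N(P\times N)\to H^{q+2s}_{S\times N}(P\times N)\to H^q_S(P)\otimes H^{2s}(N)\cong H^q_S(P),$$
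where the second arrow is a Künneth projection. The source has weight $q+2s$, and the factor $H^{2s}(N)$ has weight $2s$. So the image of $g_*$ has weight $q$.

For the converse and the lower bound, let $S=S_1\cup\dots\cup S_r$ be a union of submanifolds with smooth intersections. Put $S'=S_2\cup\dots\cup S_r$ and consider the exact sequence
$$H^q_{S_1}(P)\oplus H^q_{S'}(P)\to H^q_S(P)\to H^{q+1}_{S_1\cap S'}(P).$$
By induction on $r$, the group $H^q_S(P)$ has weights at least $q$, and its part of weight $q$ comes from the $S_i$. For general $S$, apply this to $\pi^{-1}S$ for a log resolution $\pi$, and use $\pi_*\pi^*=\mathrm{id}$. ∎

## 3 The Koszul algebra of an arrangement

We construct an algebra $K(O)$ for open sets $O\subset X$. We compute its first page, and then show that $K(X)$ is quasi-isomorphic to $A(U)$.

### 3.1 The construction

Let $\mathsf F$ be either $A$ or $\mathsf G$. In the first case $O\subset X$ is any open set, and in the second case $O=X$. For a finite set $I$ put
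$$O_I=\{(x,(y_i)_{i\in I})\in O\times Y^I\mid x\notin Z_{y_i}\text{ for all }i\}.$$
Write $[k]=\{1,\dots,k\}$. Pulling back along the projections $O_{I\sqcup J}\to O_I,O_J$ and multiplying makes
$$N(O)=\bigoplus_{k\ge0}\big(\mathsf F(O_{[k]})[2mk]\big)_{S_k}$$
an algebra. For $\mathsf F=\mathsf G$ we lower the weights in the $k$-th summand by $2mk$.

Define a subcomplex of $\mathsf G(X\times Y)$, for $L=\Bbbk$, as follows. In weight $w$ it consists of all elements of degree less than $w$, together with the cocycles of degree $w$ whose class lies in $1\otimes H^w(Y)$. By Corollary 2.2 its cohomology is $H^*(Y)$. Let $R$ be this complex with degrees and weights lowered by $2m$.

Integration over $Y$ is a chain map $\varepsilon\colon R\to\Bbbk$ of weight zero. Restriction to $O_{[1]}$ gives a chain map $\rho\colon R\to N(O)$. For $\mathsf F=A$ it is defined through $\mathsf G\to A$.

Write $sr$ for $r\in R$ regarded as an element of $R[1]$, and put
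$$K_{\mathsf F}(O)=N(O)\otimes\mathrm{Sym}(R[1]),\qquad d(sr)=-s(dr)-\rho(r)+\varepsilon(r).$$
Give length $k$ to the $k$-th summand of $N(O)$, and length one to $sr$. The product is additive in length. We have $d=d_0+d_1$, where $d_0$ preserves length, while $d_1$ comes from $\varepsilon$ and lowers length by one. We filter $K_{\mathsf F}(O)$ by length.

The construction is natural for the morphisms $(h,g)$ of §0.1. On $N$ and $R$, one pulls back along $h$ and extends by zero to the remaining components of the powers of $Y'$.

### 3.2 The first page

**Proposition 3.1.** *There are natural isomorphisms*
$$E_k^q(K_{\mathsf F}(O))\cong\Big(H^{q+k+2mk}_{\mathcal Z^{[k]}}(O\times Y^k)\otimes\nu_1\cdots\nu_k\Big)_{S_k},$$
*under which the product and $d_1$ are given by the formulas of §0.1. In particular $E(K_{\mathsf F}(X))=M$, and $K_{\mathsf G}(X)\to K_A(X)$ is a filtered quasi-isomorphism. For $\mathsf F=\mathsf G$, the weights are those of Lemma 2.3 lowered by $2mk$.*

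*Proof.* The part of length $k$ is the complex of $S_k$-coinvariants of
$$\tilde K_k=\bigoplus_{I\subset[k]}\mathsf F(O_I)[2m|I|]\otimes(R[1])^{\otimes([k]-I)} .$$
Let $V_i\subset O\times Y^k$ be the open set where $x\notin Z_{y_i}$. The $V_i$ cover the complement of $\mathcal Z^{[k]}$, and
$$V_I=\bigcap_{i\in I}V_i=O_I\times Y^{[k]-I}.$$
So the augmented Čech complex $\check C_k=\bigoplus_{I\subset[k]}\mathsf F(V_I)[-|I|]$ computes cohomology with supports in $\mathcal Z^{[k]}$. For $\mathsf F=\mathsf G$, the comparison map from the mapping fibre to $\check C_k$ preserves weights.

Pull back the $i$-th factor $R$ along $(x,y_i)$ and multiply. This gives an $S_k$-equivariant chain map
$$\tilde K_k\to\check C_k[2mk]\otimes\nu_1\cdots\nu_k .$$
Here the shift in the $i$-th factor $R[1]$ is recorded by $\nu_i$, and the Čech generator of $I$ is contraction by the $\nu_i$ with $i\in I$. The map is a quasi-isomorphism on each summand, by the Künneth formula.

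It takes the product to the concatenation $\check C_k\otimes\check C_l\to\check C_{k+l}$, which induces the cup product with supports.

The $i$-th term of $d_1$ discards the summands with $i\in I$ and then applies $\varepsilon$ to the $i$-th factor. The first operation enlarges the support from $\mathcal Z^{[k]}$ to $\mathcal Z^{[k-1]}\times Y$. The second integrates over $Y$. Their composite is $(\pi_i)_*\otimes\partial/\partial\nu_i$. ∎

### 3.3 The resolution

**Proposition 3.2.** *The morphisms $A(U)\to K_A(U)\leftarrow K_A(X)$ are quasi-isomorphisms.*

*Proof.* For $k\ge1$ the set $\mathcal Z^{[k]}$ has no points over $U$. By Proposition 3.1, the inclusion $A(U)=F_0K_A(U)\to K_A(U)$ is a quasi-isomorphism.

For the second morphism, fix $L$ and let $\mathcal K_k$ be the sheafification of $O\mapsto F_kK_A(O)$. Let $p\colon\mathcal Z\to X$ be the projection. By Proposition 3.1, each graded piece of this presheaf computes the derived sections of a direct summand of a shift of
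$$L\otimes\mathbb D\big((Rp_*\Bbbk)^{\otimes k}\big),$$
where $\mathbb D$ is Verdier duality. Hence $F_kK_A(O)$ computes $R\Gamma(O,\mathcal K_k)$. Moreover, all the $\mathcal K_k$ are constructible for one Whitney stratification, with connected strata, in which $Z$ is a union of strata. We must show that
$$\operatorname{colim}_kH^*_Z(X;\mathcal K_k)=0.$$

Let $x\in Z$ and $Y_x=\{y\mid x\in Z_y\}$. The colimit of the costalks $i_x^!\mathcal K_k$ is the mapping fibre of $K_A(X)\to K_A(X-x)$. Its first page is formed from cohomology with supports in the sets $\{x\}\times Y_x^k$. Up to shift it is therefore
$$L_x\otimes\mathrm{Sym}\big(H_*(Y_x)[1]\big),$$
with the Koszul differential of the augmentation $H_0(Y_x)\to\Bbbk$. Since $Y_x$ is not empty, multiplication by the class of a point is a contracting homotopy. The filtration is exhaustive and bounded below, so $\operatorname{colim}_kH^*(i_x^!\mathcal K_k)=0$.

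Let $\Sigma\subset Z$ be a stratum. The sheaves $\mathcal H^b(i_\Sigma^!\mathcal K_k)$ are local systems of finite rank, and their stalks are shifts of the costalks just considered. So each of them maps to zero for sufficiently large $k$, and
$$\operatorname{colim}_kH^a(\Sigma;\mathcal H^b(i_\Sigma^!\mathcal K_k))=0 .$$
These groups can be nonzero only for $0\le a\le2n$. The hypercohomology spectral sequence thus gives $\operatorname{colim}_kH^*(\Sigma;i^!_\Sigma\mathcal K_k)=0$. Induction on the number of strata completes the proof. ∎

## 4 Homotopy type of the complement

We now combine the weights of Section 2 with the resolution of Section 3.

*Proof of Theorem 0.2.* Let $K=K_{\mathsf G}(X)$. Propositions 3.1 and 3.2 give natural quasi-isomorphisms
$$A(U)\to K_A(U)\leftarrow K_A(X)\leftarrow K ,$$
and show that $M=E(K)$ is an algebra.

For an element of $K$ or $M$ of weight $w$, degree $q$ and length $k$, put $e=w-q-k$. This is additive under products and preserved by $d_1$. By Lemma 2.3, the weights on $M^q_k$ are at least
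$$(q+k+2mk)-2mk=q+k ,$$
and the part of weight $q+k$ is $M^\circ$. So $M=\bigoplus_{e\ge0}M^{(e)}$ and $M^{(0)}=M^\circ=E^\circ(K)$. In particular $M^\circ$ is a subalgebra.

1. Let $T=T(K)$. Since $M$ has no elements with $e<0$, the complex $\mathrm{gr}_kK\langle w\rangle$ has no cohomology above degree $w-k$. By Lemma 1.1, the inclusion $T\subset K$ is a filtered quasi-isomorphism, and there is a natural morphism $T\to M^\circ$.

2. On first pages, $T\to M^\circ$ induces the projection $M\to M^{(0)}$. This is a left inverse of the inclusion $M^\circ\subset M$. Under the hypothesis it therefore induces an isomorphism on second pages. Hence $T\to M^\circ$ is a quasi-isomorphism.

3. Since $\mathcal L$ is semisimple, we can choose a contraction of $(K,d_0)$ onto $M$ that is natural in $L$ and homogeneous in weight and length. Its homotopy has degree $-1$, so it raises $e$ by one. Apply homotopy transfer [LV, §10.3], treating $d_1$ as a perturbation. The sums are finite because $d_1$ lowers length. The only terms that do not contain the homotopy are the differential and the product of $M$. All other terms strictly raise $e$. ∎

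## 5 Applications

We first treat finite arrangements. We then give a fibrewise criterion for purity and apply it to singular subvarieties.

### 5.1 Finite arrangements

**Corollary 5.1.** *Let $\{Z_i\}$ be a finite collection of submanifolds of a compact Kähler manifold $X$, with all $Z_I$ smooth. Then $A(U)$ is naturally quasi-isomorphic to the algebra*
$$L\mapsto\bigoplus_IH^*_{Z_I}(X;L)\,\nu_I$$
*on semisimple local systems on $X$.*

*Proof.* Take $B=X$. Each $\mathcal Z^{[k]}$ is a manifold, so the arrangement is pure. ∎

If all $Z_i$ have codimension at least two, then $\pi_1(U)=\pi_1(X)$. The corollary then covers all semisimple local systems on $U$. This algebra of cochains encodes the schematic homotopy type of $U$; see [P]. An example is the configuration space of ordered points on a compact Kähler manifold of dimension at least two.

### 5.2 Finite maps

Write $\mathrm{alt}$ for the sign isotypic part of a representation of $S_k$.

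**Lemma 5.2.** *Suppose that for every $k$ there is an $S_k$-equivariant holomorphic map from a manifold $W_k$ to $\mathcal Z^{[k]}$ such that*
$$H^*(Y_x^k;\mathbb Q)^{\mathrm{alt}}\to H^*(W_{k,x};\mathbb Q)^{\mathrm{alt}}$$
*is an isomorphism for all $x\in X$. Then the arrangement is pure, and $M_k^q(L)\cong H_{2n-q-k}(W_k;L)^{\mathrm{alt}}$.*

*The hypothesis holds if all $Y_x$ are finite, the maps $W_k\to\mathcal Z^{[k]}$ are injective, and their images contain all points with pairwise distinct $y_i$.*

*Proof.* By proper base change, the alternating parts of the derived direct images on $X$ of the constant sheaves of $\mathcal Z^{[k]}$ and $W_k$ agree. Tensor with $L^\vee$, take cohomology and dualize. For the last assertion, an alternating function on $Y_x^k$ vanishes on tuples with a repeated entry. ∎

**Corollary 5.3.** *In each of the following cases $A(U)\simeq M$, where $M_k$ is the alternating homology of $W_k$.*

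1. *$Z\subset X$ is any compact curve and $\mathcal Z$ is the graph of its normalization $Y\to X$. Here $W_1=Y$. For $k\ge2$, $W_k$ is the finite set of $k$-tuples of distinct branches through a common point.*
2. *$\mathcal Z$ is the graph of a locally stable map $Y\to X$ of corank at most one, with $m<n$. Here $W_k$ is the $k$-th multiple point space.*
3. *$Y$ is a compact Riemann surface, $X=\prod_a\mathrm{Sym}^{d_a}Y$, and $Z_y$ consists of the tuples $(D_a)$ with $D_a\ge ry$ for all $a$, where $r\ge1$ is fixed. Here $W_k=Y^k\times\prod_a\mathrm{Sym}^{d_a-rk}Y$.*

*Proof.* Apply the last part of Lemma 5.2. In case 2 the multiple point spaces are smooth by the theorem of Marar and Mond [MM]. In case 3 the map to $\mathcal Z^{[k]}$ adds $r\sum_i y_i$ to each divisor. ∎

Case 2 includes surfaces with a double curve, triple points and pinch points in a threefold. In case 3, $M$ has the form of the first page in [Ba, Theorem 2]. The corollary shows that this page determines the rational homotopy type for all degrees $d_a$.

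### 5.3 Degeneracy loci

**Corollary 5.4.** *Let $\varphi\colon E\to E'$ be a map of holomorphic vector bundles on $X$. Suppose that for each $k$ the set*
$$G_k=\{(x,K)\mid K\subset\ker\varphi_x,\ \dim K=k\}\subset \mathrm{Gr}_k(E)$$
*is smooth. Then the locus where $\varphi$ is injective has the model $M$, with*
$$M_k^q(L)\cong H_{2n-q-k^2}(G_k;L).$$

*Proof.* Take $Y=\mathbb P(E)$ and $\mathcal Z=\{(x,\ell)\mid\ell\subset\ker\varphi_x\}$. Let $W_k$ be the $k$-th fibre power of the tautological bundle $\mathbb P(K)\to G_k$, with hyperplane classes $h_1,\dots,h_k$. By Leray–Hirsch, its alternating cohomology is free over the cohomology of $G_k$ on the class $\Delta=\det(h_i^{k-j})$, of degree $k(k-1)$. The same holds over each point $x$.

Let $c=\dim\ker\varphi_x$. A basis of $H^*(Y_x^k)^{\mathrm{alt}}$ is given by the classes $\det(h_i^{\lambda_j+k-j})$, for partitions $\lambda$ inside a $k\times(c-k)$ rectangle. On $W_{k,x}$ each $h_i$ is a root of the characteristic polynomial of $K^\vee$. So these classes pull back to $s_\lambda(K^\vee)\Delta$. The Schur classes $s_\lambda(K^\vee)$ form a basis of the cohomology of $\mathrm{Gr}_k(\ker\varphi_x)$, and Lemma 5.2 applies. ∎

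The underlying computation for the Grassmannian is Vassiliev's [V].

## Appendix A. Two arrangements with the same algebra

Here we prove Theorem 0.3. Coefficients are rational.

*The intersections.* Let $Q\subset\mathbb P^2$ be a nodal cubic whose normalization $\eta\colon\mathbb P^1\to Q$ identifies $0$ and $\infty$. Put $S=Q\times\mathbb P^1\subset\mathbb P^5$, so that $H_1(S)=\mathbb Q$. For $\psi\in PGL_2$, let $C_\psi$ be the image of $t\mapsto(\eta(t),\psi(t))$. These are smooth rational curves, all with the same class in $H_2(S)$.

Put $C_3=C_{\mathrm{id}}$ and $C_4=C_\psi$, for one of two choices of $\psi$.

* **(a)** $\psi(t)=2t$. The curves meet at the two points with parameters $t=0$ and $t=\infty$ on both.
* **(b)** $\psi(t)=1/(2-t)$. The curves meet at the point with parameter $1$ on both, and at the point with parameter $0$ on $C_3$ and $\infty$ on $C_4$.

In both cases $C_3\cap C_4$ consists of two points $p_1,p_2$. Let $\gamma$ be a loop that runs from $p_1$ to $p_2$ in $C_3$ and returns in $C_4$. Projecting to $Q$ shows that $[\gamma]\in H_1(S)$ is zero in case (a) and nonzero in case (b).

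Embed $\mathbb P^5$ linearly in $\mathbb P^{12}$. Call the seven additional coordinate points $v_1,v_2$ and $v_{ij}$, where $\{i,j\}\subset\{1,2,3,4\}$ is different from $\{1,2\}$. For $i=1,2$, let $C_i$ be a smooth conic through $p_1,p_2$ in the plane spanned by $p_1,p_2,v_i$. Any two of $C_1,\dots,C_4$ meet exactly in $p_1,p_2$.

Put $W_{12}=S$. For the other pairs, with $\{i,j,k,l\}=\{1,2,3,4\}$, let $W_{ij}$ be the cone over $C_k\cup C_l$ with vertex $v_{ij}$. Then
$$W_{ij}\cap W_{ik}=C_l\subset W_{jk}.$$
So for each $x\in\mathbb P^{12}$, the condition "$i=j$ or $x\in W_{ij}$" is an equivalence relation on $\{1,2,3,4\}$.

*The arrangements.* For each nonempty proper subset $J\subset\{1,2,3,4\}$, choose a section $t_J$ of $\mathcal O(d)^{\oplus r}$ whose zero set is $\bigcup_{i\in J,\,j\notin J}W_{ij}$. We use the same large $d$ and the same $r>12$ for all $J$ and in both cases.

Let $\mathcal V=\bigoplus_J\mathcal O(d)^{\oplus r}$. Let $s_i$ be the section whose $J$-component is $t_J$ if $i\in J$ and zero otherwise. If $x\in W_{ij}$, then $s_i(x)=s_j(x)$. If $x\notin W_{ij}$, take for $J$ the equivalence class of $i$ at $x$. Then $t_J(x)\ne0$, so $s_i(x)\neq s_j(x)$.

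Let $Z_i\cong\mathbb P^{12}$ be the graph of $s_i$ in $X=\mathbb P(\mathcal V\oplus\mathcal O)$. We obtain
$$Z_{ij}\cong W_{ij},\qquad Z_{ijk}\cong C_l,\qquad Z_{1234}\cong\{p_1,p_2\}.$$

*The algebras agree.* Each $Z_i$ has codimension greater than $\frac12\dim X$. So the product of two classes with nonempty index sets vanishes for degree reasons. All $s_i$ are homotopic to the zero section, so $H^*(X)$ acts on $H_*(Z_I)$ through $H^*(\mathbb P^{12})=\mathbb Q[h]/h^{13}$. The algebra is thus determined by the diagram of $\mathbb Q[h]$-modules $H_*(Z_I)$.

The surface $S$ and the classes of $C_3,C_4$ in it are the same in both cases. Each cone is the Thom space of a line bundle over $C_k\cup C_l$. Its homology in degrees $0,\dots,4$ has dimensions $1,0,1,1,2$. The action of $h$ and the maps of the diagram involving the cone are determined by the degrees of $C_k$ and $C_l$. So the two diagrams are isomorphic.

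*The Betti numbers differ.* Consider the Mayer–Vietoris spectral sequence
$$E^1_{a,b}=\bigoplus_{|I|=a+1}H_b(Z_I)\Rightarrow H_{a+b}(Z).$$
In the row $b=0$, the only nonzero terms of $E^2$ are $E^2_{0,0}$ and $E^2_{3,0}=\mathbb Q\,([p_1]-[p_2])$. In the row $b=1$, the only nonzero term is $E^2_{1,1}=H_1(S)$. The term $E^2_{0,2}=\mathbb Q$ survives, since it injects into $H_2(X)$.

Joining $p_1$ to $p_2$ by a path in each $C_l$ gives
$$d^2([p_1]-[p_2])=\pm[\gamma].$$
Hence $\dim H_2(Z)$ equals $2$ in case (a) and $1$ in case (b).

The set $Z$ lies in the total space of $\mathcal V$, so the image of $H_2(Z)$ in $H_2(X)$ has dimension one. Also $H_3(X)=0$. By Lefschetz duality,
$$H^{2n-3}(U)\cong H_3(X,Z)\cong\ker\big(H_2(Z)\to H_2(X)\big).$$
This group has dimension $1$ in case (a) and $0$ in case (b). ∎
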